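# Gaussianizing the Blackwell order with an entropy power matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolchinsky proved that Gaussian channels attain the Blackwell redundancy and the Blackwell union information of a Gaussian system. We show that both results are special cases of one structural theorem, which needs no Gaussian hypothesis. For any target with finite variance and finite entropy, a single map sends every channel of finite information to a Gaussian channel. The map preserves mutual information exactly, preserves the Blackwell and less-noisy orders, and does not increase unique information.

For Gaussian systems it follows that Gaussian channels are optimal in every problem built from these quantities, with any number of unknown channels and any objective in their mutual informations. We also prove that the redundant and union channels are unique, solve versions with tolerances and with rate limits, and bound redundancy and union information for non-Gaussian sources. The tool is a matrix-valued entropy power that is monotone in the Loewner order.

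## 1. Setting and known results

### Definitions

A *target* is a random vector $Y\in\mathbb R^d$ with $\mathbb E|Y|^2<\infty$ and $h(Y)>-\infty$. A *channel* $Q$ is a Markov kernel from $Y$ to a standard Borel space. It is *finite* if $I(Y;Q)<\infty$, or equivalently $h(Y|Q)>-\infty$.

We write $\operatorname{Cov}(Y|Q)$ for the nonrandom covariance matrix of $Y-\mathbb E[Y|Q]$, and $\preceq$ for the Loewner order. The letter $Z$ denotes a standard Gaussian vector independent of everything else. A channel has *Gaussian posteriors with covariance $C$* if $P_{Y|Q}=\mathcal N(m(Q),C)$ almost surely, for a fixed $C\succeq0$.

We use two preorders.

* **Blackwell order.** $A\sqsubseteq B$ if the channel $A$ equals $B$ followed by a Markov kernel.
* **Less-noisy order.** $A\sqsubseteq_{\rm ln}B$ if $I(U;A)\le I(U;B)$ whenever the channels are fed an input $Y'$ with $P_{Y'}\ll P_Y$, and $U$ is finite-valued and conditionally independent of the output given $Y'$.

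By data processing, $A\sqsubseteq B$ implies $A\sqsubseteq_{\rm ln}B$. The converse fails even when $B$ is Gaussian (Section 7). Letting $U$ run over the finite quantizations of $Y$ shows that $A\sqsubseteq_{\rm ln}B$ implies $I(Y;A)\le I(Y;B)$.

The redundancy and union information of sources $X_1,\dots,X_n$ are [3]
$$I_\cap=\sup\{I(Y;Q):Q\sqsubseteq X_i\ \forall i\},\qquad I_\cup=\inf\{I(Y;Q):X_i\sqsubseteq Q\ \forall i\}.$$
Using $\sqsubseteq_{\rm ln}$ instead gives $I_\cap^{\rm ln}\ge I_\cap$, introduced by Gomes and Figueiredo [7], and $I_\cup^{\rm ln}\le I_\cup$.

The BROJA unique information [4] is
$$UI(A\setminus B)=\inf I(Y;A|B),$$
where the infimum is over joint laws with the given $(Y,A)$ and $(Y,B)$ marginals. For finite $B$ it equals $\inf I(Y;A,B)-I(Y;B)$. Hence it depends only on the Blackwell equivalence classes of $A$ and $B$.

A *Gaussian system* has $Y\sim\mathcal N(0,\Sigma)$ with $\Sigma\succ0$, and each pair $(Y,X_i)$ jointly Gaussian. We put $C_i=\operatorname{Cov}(Y|X_i)$ and call the system *nondegenerate* if all $C_i\succ0$. For $0\prec R\preceq\Sigma$, the channel
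$$G_R=(R^{-1}-\Sigma^{-1})^{1/2}\,Y+Z$$
has Gaussian posteriors with covariance $R$. Its mutual information is $\ell_\Sigma(R):=\frac12\log(\det\Sigma/\det R)$. Define
$$\mathcal R(\Sigma;C_1,\dots,C_n)=\sup\{\ell_\Sigma(R):R\succ0,\ C_i\preceq R\preceq\Sigma\ \forall i\},$$
$$\mathcal U(\Sigma;C_1,\dots,C_n)=\inf\{\ell_\Sigma(R):0\prec R\preceq C_i\ \forall i\}.$$

### The best known results

**(K1)** If $A,B$ have Gaussian posteriors with covariances $C_A,C_B\succeq0$, then $A\sqsubseteq B$ if and only if $C_A\succeq C_B$. This is [1, Theorem 1]. The jointly Gaussian case is due to Hansen and Torgersen [5].

**(K2)** For $0\prec R,C\preceq\Sigma$,
$$UI(G_R\setminus G_C)=\rho(R,C):=\tfrac12\sum_{j=1}^d\max\{0,\log\lambda_j(R^{-1}C)\},$$
where $\lambda_j$ are the eigenvalues. This is due to Kolchinsky [1, Theorem 4] and to Sheelo, Golan and Pakman [2, Theorem 1]. Gaussian optimality in this two-source problem was first proved by Zhao et al. [6].

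**(K3)** In a Gaussian system, $I_\cap=\mathcal R(\Sigma;C_1,\dots,C_n)$ and $I_\cup=\mathcal U(\Sigma;C_1,\dots,C_n)$. This is the main result of [1] (Theorems 2 and 3 there).

**(K4)** Suppose the sources have Gaussian posteriors with covariances $C_i\succ0$. Let $D$ be the relative entropy of $Y$ from the Gaussian with the same mean and covariance. Then $I_\cap\le\mathcal R(\operatorname{Cov}Y;C_1,\dots,C_n)-D$ and $I_\cup=\mathcal U(\operatorname{Cov}Y;C_1,\dots,C_n)-D$ [1, Propositions 1 and 2].

We use (K1) and (K2) below. We do not use (K3) or (K4).

## 2. New results

The proofs in [1] attach two different matrices to a channel. The inverse posterior Fisher matrix overestimates the channel's information and is used for redundancy. The posterior covariance underestimates it and is used for union information. We construct one matrix that gives the information exactly and still respects the order.

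**Theorem 1 (entropy power matrix).** To every target $Y$ and finite channel $Q$ one can assign a matrix $\mathsf N(Y|Q)\succ0$, depending only on the law of $(Y,Q)$, with the following properties.

* **(a)** $h(Y|Q)=\frac12\log\det\big(2\pi e\,\mathsf N(Y|Q)\big)$.
* **(b)** $\mathsf N(Y|Q)\preceq\operatorname{Cov}(Y|Q)$. Equality holds if and only if $Q$ has Gaussian posteriors with a fixed covariance.
* **(c)** If $A,B$ are finite and $A\sqsubseteq_{\rm ln}B$, then $\mathsf N(Y|A)\succeq\mathsf N(Y|B)$.
* **(d)** If $P$ has full row rank, then $\mathsf N(PY|Q)\succeq P\,\mathsf N(Y|Q)P^\top$. Equality holds if $P$ is invertible.
* **(e)** If $Y=(Y_1,Y_2)$ with $Y_1,Y_2$ conditionally independent given $Q$, then $\mathsf N(Y|Q)=\mathsf N(Y_1|Q)\oplus\mathsf N(Y_2|Q)$.

Explicitly, $\mathsf N(Y|Q)$ is the unique solution $R\succ0$ of
$$\int_0^\infty\Big[\operatorname{Cov}\big(Y\,\big|\,Q,\ Y+(R/s)^{1/2}Z\big)-\frac{R}{1+s}\Big]ds=0.\tag{1}$$

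We write $\mathsf N(Y)$ when $Q$ is constant. By (c), $\mathsf N(Y|Q)\preceq\mathsf N(Y)$.

**Theorem 2 (Gaussianization; main theorem).** Let $Y$ be any target, and let $Y^*\sim\mathcal N(0,\mathsf N(Y))$. To each finite channel $Q$ of $Y$ assign the Gaussian channel $Q^*=G_{\mathsf N(Y|Q)}$ of $Y^*$. Then, simultaneously for all finite channels:

1. $I(Y^*;Q^*)=I(Y;Q)$.
2. If $A\sqsubseteq_{\rm ln}B$, and in particular if $A\sqsubseteq B$, then $A^*\sqsubseteq B^*$.
3. $UI(A^*\setminus B^*)\le UI(A\setminus B)$.
4. If $Y$ is centered Gaussian, then $Y^*$ has the law of $Y$. If $(Y,Q)$ is also jointly Gaussian, then $Q^*$ is Blackwell equivalent to $Q$.

**Corollary 3 (Gaussian optimality for all order-constrained problems).** Fix a nondegenerate Gaussian system and unknown finite channels $Q_1,\dots,Q_m$. Impose any collection of constraints
$$A\sqsubseteq B,\qquad A\sqsubseteq_{\rm ln}B,\qquad UI(A\setminus B)\le\varepsilon_{AB},$$
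with $A,B\in\{X_1,\dots,X_n,Q_1,\dots,Q_m\}$. Then every attainable vector $(I(Y;Q_j))_{j\le m}$ is attained by Gaussian channels.

More precisely, put $R_{X_i}=C_i$. The attainable vectors are exactly the vectors $(\ell_\Sigma(R_{Q_j}))_{j\le m}$ for which $0\prec R_{Q_j}\preceq\Sigma$ and:

* $R_A\succeq R_B$ for each order constraint;
* $\rho(R_A,R_B)\le\varepsilon_{AB}$ for each unique-information constraint.

Gaussian channels are therefore optimal for any objective that is a function of this vector. The objective need not be monotone or convex, and no time-sharing is needed. For nondegenerate systems, the two statements in (K3) are two instances with $m=1$.

The next theorem strengthens (K3) itself, including its singular cases.

**Theorem 4 (arbitrary sources, weaker order, uniqueness).**

**(a)** For any target and any finite sources, put $N_0=\mathsf N(Y)$ and $N_i=\mathsf N(Y|X_i)$. Then
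$$I_\cap\le I^{\rm ln}_\cap\le\mathcal R(N_0;N_1,\dots,N_n),\qquad I_\cup\ge I_\cup^{\rm ln}\ge\mathcal U(N_0;N_1,\dots,N_n),$$
and $UI(X_i\setminus X_j)\ge\rho(N_i,N_j)$.

**(b)** In every Gaussian system, with singular $C_i$ allowed,
$$I_\cap^{\rm ln}=I_\cap=\mathcal R(\Sigma;C_1,\dots,C_n),\qquad I_\cup^{\rm ln}=I_\cup=\mathcal U(\Sigma;C_1,\dots,C_n).$$

**(c)** Whenever a value in (b) is finite, its optimal channel is unique up to Blackwell equivalence. This holds among all channels that are feasible for the less-noisy order.

Thus, among all systems with given entropy power matrices, the Gaussian system has the largest redundancy and the smallest union information.

We also solve two relaxations.

**Theorem 5 (tolerances and rate limits).** Consider a nondegenerate Gaussian system.

**(a)** For all $\varepsilon_1,\dots,\varepsilon_n\in[0,\infty)$,
$$\sup\{I(Y;Q):UI(Q\setminus X_i)\le\varepsilon_i\ \forall i\}=\max\{\ell_\Sigma(R):0\prec R\preceq\Sigma,\ \rho(R,C_i)\le\varepsilon_i\ \forall i\},$$
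$$\inf\{I(Y;Q):UI(X_i\setminus Q)\le\varepsilon_i\ \forall i\}=\min\{\ell_\Sigma(R):0\prec R\preceq\Sigma,\ \rho(C_i,R)\le\varepsilon_i\ \forall i\}.$$

**(b)** Let $r_1,\dots,r_n\in[0,\infty]$. Consider the channels $Q$ that, for each $i$, can be realized by a Markov chain $Y-X_i-Q$ with $I(X_i;Q)\le r_i$. Write $\Sigma-C_i=L_iL_i^\top$ with $L_i$ of full column rank. The supremum of $I(Y;Q)$ over these channels is attained by a Gaussian channel and equals
$$\max\{\ell_\Sigma(R):R=C_i+L_iS_iL_i^\top,\ 0\preceq S_i\preceq I,\ \det S_i\ge e^{-2r_i}\ \forall i\}.$$

The endpoints $\varepsilon=0$ and $r=\infty$ give the formulas in (K3). The case $n=1$ of (b) is the Gaussian information bottleneck [16].

**Origin of the ideas.** To my knowledge the results above are new, apart from the special cases just named. The construction draws on the following work.

* The entropy representation behind (1) is the I-MMSE formula of Guo, Shamai and Verdú [8]. Verdú and Guo [13] used it to prove the entropy power inequality.
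* Equation (1) and its comparison principle are modeled on the Karcher mean of positive matrices [11, 12].
* Matrix-valued entropies appear in the work of Shenfeld [17].
* Choosing a Gaussian with matching entropy, tailored to a given problem, appears in Ekrem and Ulukus [14] and in Aras and Courtade [15]. Here a single choice serves all comparisons at once.

## 3. Proof of Theorem 1

We use two standard facts.

**I-MMSE** [8, Theorem 2]. If $\mathbb E|V|^2<\infty$, then for every $L>0$,
$$2I(V;\sqrt L\,V+Z)=\int_0^L\operatorname{tr}\operatorname{Cov}(V|\sqrt s\,V+Z)\,ds.$$

**Upper semicontinuity** [9, Lemma A2]. If $V_k\to V$ in law with bounded second moments, then $\limsup h(V_k)\le h(V)$.

For $S\succ0$ define
$$\mathcal E_Q(S)=\operatorname{Cov}(Y\,|\,Q,\ Y+S^{1/2}Z).$$
We call $Y+S^{1/2}Z$ the *probe*, and we drop the subscript $Q$ when it is fixed. For $C\succeq0$, the parallel sum is
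$$C:S=C-C(C+S)^{-1}C=S-S(C+S)^{-1}S.$$
It equals $(C^{-1}+S^{-1})^{-1}$ when $C\succ0$.

**Lemma 6.** The following hold for all channels, finite or not.

1. If $S\preceq S'$, then $\mathcal E(S)\preceq\mathcal E(S')$.
2. With $K=\operatorname{Cov}(Y|Q)$, we have $\mathcal E(S)\preceq K:S$. Equality holds if $Q$ has Gaussian posteriors with covariance $K$.
3. If $A\sqsubseteq_{\rm ln}B$, then $\operatorname{Cov}(Y|A)\succeq\operatorname{Cov}(Y|B)$, and $\mathcal E_A(S)\succeq\mathcal E_B(S)$ for all $S\succ0$.

*Proof.* (1) The $S'$-probe is obtained from the $S$-probe by adding independent noise.

(2) Let $m=\mathbb E[Y|Q]$ and let $V$ be the probe. The estimator $m+K(K+S)^{-1}(V-m)$ has error covariance $K:S$. For Gaussian posteriors it is the conditional mean.

(3) We use the local $\chi^2$ argument, as in [10]. Fix a probability measure $\nu\ll P_Y$ and a bounded $f$ with $\mathbb E_\nu f=0$. Let $Y'\sim\nu$, and for small $t$ let
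$$\mathbb P(U=\pm1\,|\,Y')=\tfrac12\big(1\pm tf(Y')\big).$$
Then $U$ is uniform and $\mathbb P(U=\pm1|A)=\frac12(1\pm t\,\mathbb E_\nu[f|A])$. Hence
$$I(U;A)=\tfrac{t^2}{2}\,\mathbb E_\nu\big(\mathbb E_\nu[f|A]\big)^2+O(t^4).$$
The same expansion holds for $B$. Letting $t\to0$ in $I(U;A)\le I(U;B)$ gives
$$\mathbb E_\nu\big(f-\mathbb E_\nu[f|A]\big)^2\ \ge\ \mathbb E_\nu\big(f-\mathbb E_\nu[f|B]\big)^2.\tag{2}$$
By adding constants and by density, (2) holds for all $f\in L^2(\nu)$.

Take $f(y)=v^\top y$. The choice $\nu=P_Y$ gives the first claim.

For the second, let $\nu_u$ be the law of $Y$ given that the probe equals $u$. It has a bounded density with respect to $P_Y$. The probe is conditionally independent of the channel output given $Y$, so conditioning on it changes the input law to $\nu_u$ and leaves the channel unchanged. Apply (2) with $\nu=\nu_u$ and average over $u$. ∎

Now fix a finite channel $Q$, and put $K=\operatorname{Cov}(Y|Q)$. The maximum-entropy bound shows that $K\succ0$ and that
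$$\delta:=\log\det(2\pi eK)-2h(Y|Q)=2\,\mathbb E\,D\big(P_{Y|Q}\,\big\|\,\mathcal N(\mathbb E[Y|Q],K)\big)\tag{3}$$
lies in $[0,\infty)$. For $R\succ0$ define
$$\Psi(R)=\int_0^\infty\Big[\mathcal E(R/s)-\frac R{1+s}\Big]ds,$$
$$\Delta(R)=\int_0^\infty R^{-1/2}\big[K:(R/s)-\mathcal E(R/s)\big]R^{-1/2}\,ds.$$
Equation (1) reads $\Psi(R)=0$.

**Lemma 7.** Both integrals converge absolutely, and:

1. $\Delta(R)\succeq0$ and $\operatorname{tr}\Delta(R)=\delta$ for every $R\succ0$.
2. $R^{-1/2}\Psi(R)R^{-1/2}=\log(R^{-1/2}KR^{-1/2})-\Delta(R)$.
3. $\Delta$ is continuous.
4. $\Psi(\lambda R)=\lambda\Psi(R)-(\lambda\log\lambda)R$ for every $\lambda>0$.

*Proof.* Put $\tilde Y=R^{-1/2}Y$ and $\tilde K=R^{-1/2}KR^{-1/2}$. The integrand of $\Delta$ equals
$$(\tilde K^{-1}+sI)^{-1}-\operatorname{Cov}(\tilde Y\,|\,Q,\sqrt s\,\tilde Y+Z).$$
It is positive semidefinite by Lemma 6(2).

(1) Apply I-MMSE conditionally on $Q=q$ and average over $q$. The trace of the integral over $[0,L]$ is
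$$\log\det(I+L\tilde K)-2I(\tilde Y;\sqrt L\,\tilde Y+Z\,|\,Q)=\log\det\big(2\pi e(\tilde K+I/L)\big)-2h(\tilde Y+Z/\sqrt L\,|\,Q).$$
For almost every $q$, the entropy $h(\tilde Y+Z/\sqrt L\,|\,Q=q)$ is nonincreasing in $L$ and is at least $h(\tilde Y|Q=q)$. By upper semicontinuity it converges to that value. At $L=1$ it is integrable in $q$, so monotone convergence applies.

The display therefore tends to $\log\det(2\pi e\tilde K)-2h(\tilde Y|Q)=\delta$. Since the integrand is positive semidefinite, this also proves that $\Delta$ converges absolutely.

(2) For $k>0$ we have the absolutely convergent integral
$$\int_0^\infty\Big[\frac1{k^{-1}+s}-\frac1{1+s}\Big]ds=\log k.\tag{4}$$
Apply (4) to the eigenvalues of $\tilde K$ and subtract $\Delta(R)$. This gives the identity and the absolute convergence of $\Psi$.

(3) Let $R_k\to R$. Choose $c_k\to1$ with $R/c_k\preceq R_k\preceq c_kR$. The function $s\mapsto\mathcal E(R/s)$ is monotone, so it is continuous outside a countable set. At each continuity point, Lemma 6(1) gives $\mathcal E(R_k/s)\to\mathcal E(R/s)$. Thus the integrands of $\Delta(R_k)$ converge almost everywhere to that of $\Delta(R)$.

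The sequence $\Delta(R_k)$ is bounded by (1). Let $\Delta'$ be any limit point. Fatou's lemma, applied to each quadratic form, gives $\Delta'\succeq\Delta(R)$. Both matrices have trace $\delta$, so $\Delta'=\Delta(R)$.

(4) The substitution $s=\lambda t$ gives
$$\int_0^L\Big[\mathcal E(\lambda R/s)-\frac{\lambda R}{1+s}\Big]ds=\lambda\int_0^{L/\lambda}\Big[\mathcal E(R/t)-\frac R{1+t}\Big]dt+\lambda R\log\frac{1+L/\lambda}{1+L}.$$
Let $L\to\infty$. ∎

**Lemma 8 (comparison).** If $R,R'\succ0$ and $\Psi(R)\succeq0\succeq\Psi(R')$, then $R\preceq R'$.

*Proof.* Let $\lambda>0$ be the least number with $R\preceq\lambda R'$. There is $v\ne0$ with $v^\top Rv=\lambda\,v^\top R'v$. By Lemma 6(1), $\mathcal E(R/s)\preceq\mathcal E(\lambda R'/s)$ for all $s$. The subtracted terms in $\Psi(R)$ and $\Psi(\lambda R')$ have the same quadratic form at $v$. With Lemma 7(4), this gives
$$0\le v^\top\Psi(R)v\le v^\top\Psi(\lambda R')v\le-(\lambda\log\lambda)\,v^\top R'v.$$
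Hence $\lambda\le1$. ∎

*Proof of Theorem 1.* By Lemma 8, equation (1) has at most one solution.

**Existence, (a) and (b).** If $T$ is invertible, the function $\Psi$ of the pair $(TY,Q)$ takes the value $T\Psi(R)T^\top$ at $TRT^\top$. So we may assume $K=I$. By Lemma 7(2), equation (1) then becomes
$$-\log R=\Delta(R).$$
By Lemma 7(1) and 7(3), the map $H\mapsto\Delta(e^{-H})$ sends the nonempty compact convex set $\{H\succeq0:\operatorname{tr}H=\delta\}$ continuously into itself. Brouwer's theorem gives a fixed point $H$, and $R=e^{-H}$ solves (1).

We have $\log\det R=-\delta$, which is (a). Also $R\preceq I$, with equality exactly when $\delta=0$. By (3), this proves (b).

**(c)** Put $R=\mathsf N(Y|B)$. Lemma 6(3) gives $\Psi_A(R)\succeq\Psi_B(R)=0$. Lemma 8 then gives $R\preceq\mathsf N(Y|A)$.

**(d)** The invertible case was noted above. Otherwise, complete $P$ to an invertible matrix by adding rows $P'$. Then
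$$-\infty<h(PY,P'Y|Q)\le h(PY|Q)+h(P'Y|Q),$$
and $h(P'Y|Q)<\infty$. Hence $\mathsf N(PY|Q)$ is defined.

Applying $P$ to a probe of $Y$ with noise covariance $S$ gives a probe of $PY$ with noise covariance $PSP^\top$. Writing $\mathcal E'$ and $\Psi'$ for the functions of the pair $(PY,Q)$, we get
$$\mathcal E'(PSP^\top)\succeq P\mathcal E(S)P^\top.$$
For $R=\mathsf N(Y|Q)$ this yields $\Psi'(PRP^\top)\succeq P\Psi(R)P^\top=0$. Lemma 8 finishes the proof.

**(e)** Let $\mathcal E_j,\Psi_j$ belong to $(Y_j,Q)$. Conditional independence gives $\mathcal E(S_1\oplus S_2)=\mathcal E_1(S_1)\oplus\mathcal E_2(S_2)$. Hence $\Psi(R_1\oplus R_2)=\Psi_1(R_1)\oplus\Psi_2(R_2)$, and the direct sum of the two solutions solves (1). ∎

## 4. Proofs of Theorem 2 and Corollary 3

*Proof of Theorem 2.* By Theorem 1(a),
$$I(Y^*;Q^*)=\ell_{\mathsf N(Y)}\big(\mathsf N(Y|Q)\big)=h(Y)-h(Y|Q)=I(Y;Q).$$
This is statement 1. Statement 2 follows from Theorem 1(c) and (K1). Statement 4 follows from Theorem 1(b) and (K1).

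For statement 3, take any coupling of $A$ and $B$ with $I(Y;A|B)<\infty$. The pair $J=(A,B)$ is a finite channel, and $A,B\sqsubseteq J$. By statement 2, $A^*,B^*\sqsubseteq J^*$.

Generate $A^*$ and $B^*$ from $J^*$ by the two garbling kernels. In this coupling,
$$I(Y^*;A^*,B^*)\le I(Y^*;J^*)=I(Y;A,B).$$
Subtract $I(Y^*;B^*)=I(Y;B)$ and take the infimum over the original couplings. ∎

*Proof of Corollary 3.* Given a feasible tuple, put $R_{Q_j}=\mathsf N(Y|Q_j)$. By Theorem 1(b), $\mathsf N(Y)=\Sigma$ and $\mathsf N(Y|X_i)=C_i$. Theorem 2, (K1) and (K2) show that these matrices satisfy the stated constraints and give the same information vector.

Conversely, suppose the matrices satisfy the constraints. Each $X_i$ is Blackwell equivalent to $G_{C_i}$. Hence the channels $Q_j=G_{R_{Q_j}}$ are feasible by (K1) and (K2). ∎

## 5. Proof of Theorem 4

**(a)** Suppose $Q\sqsubseteq_{\rm ln}X_i$ for all $i$. Then $Q$ is finite, and Theorem 1(c) gives $N_i\preceq\mathsf N(Y|Q)\preceq N_0$. Hence
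$$I(Y;Q)=\ell_{N_0}\big(\mathsf N(Y|Q)\big)\le\mathcal R(N_0;N_1,\dots,N_n).$$

Suppose instead $X_i\sqsubseteq_{\rm ln}Q$ for all $i$. Either $I(Y;Q)=\infty$, or $\mathsf N(Y|Q)\preceq N_i$ for all $i$. In both cases $I(Y;Q)\ge\mathcal U(N_0;N_1,\dots,N_n)$.

The bound on $UI$ is Theorem 2(3) combined with (K2).

**(b)** By (K1), the channels $G_R$ give $I_\cap\ge\mathcal R$ and $I_\cup\le\mathcal U$. Together with (a), this settles the nondegenerate case.

Now suppose some $C_i$ is singular. Then $I(Y;X_i)=\infty$, so $I_\cup^{\rm ln}=I_\cup=\mathcal U=\infty$.

For redundancy, let $Q\sqsubseteq_{\rm ln}X_i$ for all $i$. Finite quantizations of $Q$ are also feasible, and their informations have supremum $I(Y;Q)$. So we may assume that $Q$ is finite. Put $R=\mathsf N(Y|Q)\preceq\Sigma$.

Lemma 6 gives $\mathcal E_Q(R/s)\succeq C_i:(R/s)$. Let $v$ be a unit eigenvector of $R^{-1/2}C_iR^{-1/2}$ with eigenvalue $c>0$. By (4),
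$$0=v^\top R^{-1/2}\Psi_Q(R)R^{-1/2}v\ \ge\int_0^\infty\Big[\frac1{c^{-1}+s}-\frac1{1+s}\Big]ds=\log c.$$
Thus $C_i\preceq R$ for every $i$, and $I(Y;Q)=\ell_\Sigma(R)\le\mathcal R$.

**(c)** When a matrix program has a finite value, an optimizing sequence is bounded above by $\Sigma$ and has determinants bounded away from zero. So the optimum is attained, and the corresponding $G_R$ is an optimal channel.

Now let $Q$ be any optimal channel for the less-noisy problem. Put $R=\mathsf N(Y|Q)$ and $K=\operatorname{Cov}(Y|Q)$. By the arguments above, $R$ is optimal for the matrix program. We show that this program has a unique optimizer and that $K=R$. Theorem 1(b) and (K1) then show that $Q$ is Blackwell equivalent to $G_R$.

*Union.* The optimizer is unique because $\log\det$ is strictly concave. By Lemma 6(3), $K\preceq C_i$ for all $i$. So $K$ is feasible, and $\det K\le\det R$. Since $R\preceq K$, we get $K=R$.

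*Redundancy.* The inverses of the feasible matrices form the convex set
$$\mathcal M=\{M\succeq\Sigma^{-1}:C_i^{1/2}MC_i^{1/2}\preceq I\ \forall i\}.$$
The matrix $R^{-1}$ maximizes $\log\det$ on $\mathcal M$. So it is unique, and the first-order condition gives
$$\operatorname{tr}(RM)\le d\qquad\text{for all }M\in\mathcal M.\tag{5}$$

Fix $s>0$ and put $S=R/s$. By Lemma 6,
$$C_i:S\ \preceq\ \mathcal E_Q(S)\ \preceq\ \Sigma:S.$$
The map $C\mapsto C:S$ is an order isomorphism from $\{C\succeq0\}$ onto $\{E:0\preceq E\prec S\}$, with inverse $E\mapsto S(S-E)^{-1}S-S$. Hence $\mathcal E_Q(S)=R_s:S$ for some $R_s$ with $C_i\preceq R_s\preceq\Sigma$ for all $i$.

Moreover $R_s\succ0$. Otherwise the feasible matrices $(1-t)R_s+t\Sigma$, with $t\downarrow0$, would give $\mathcal R=\infty$. So $R_s^{-1}\in\mathcal M$.

By the arithmetic–harmonic mean inequality and (5),
$$\operatorname{tr}\big(R^{-1}\mathcal E_Q(R/s)\big)=\operatorname{tr}\big[(R^{1/2}R_s^{-1}R^{1/2}+sI)^{-1}\big]\ge\frac{d^2}{\operatorname{tr}(RR_s^{-1})+ds}\ge\frac d{1+s}.$$
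Equality throughout forces $R_s=R$. Since $\operatorname{tr}(R^{-1}\Psi_Q(R))=0$, equality holds for almost every $s$. Therefore
$$\mathcal E_Q(R/s)=\frac{R}{1+s}\qquad\text{for almost every }s>0.\tag{6}$$

It remains to let $s\to0$. Let $V_s=Y+(R/s)^{1/2}Z$. For bounded $f$, Pinsker's inequality gives
$$\mathbb E\big(\mathbb E[f(Y)|Q,V_s]-\mathbb E[f(Y)|Q]\big)^2\le2\|f\|_\infty^2\,I(Y;V_s|Q)\le\|f\|_\infty^2\log\det(I+sR^{-1}K).$$
The right side tends to $0$. Conditional expectations are $L^2$ contractions, so the left side tends to $0$ for every $f\in L^2(P_Y)$. Taking $f$ linear gives $\mathcal E_Q(R/s)\to K$. By (6), $K=R$. ∎

## 6. Proof of Theorem 5

**(a)** In the first problem, every feasible $Q$ satisfies $I(Y;Q)\le I(Y;X_1)+\varepsilon_1$, so it is finite. In the second problem, channels with infinite information can be ignored. Both identities now follow from Corollary 3 with $m=1$.

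The maximum is attained. Indeed $R=\Sigma$ is feasible, and $\rho(R,C_1)\le\varepsilon_1$ implies $R\succeq e^{-2\varepsilon_1}C_1$, so the feasible set is compact.

The minimum is attained too. Small multiples of $I$ are feasible, and the sets $\{0\prec R\preceq\Sigma:\det R\ge c\}$ are compact for $c>0$.

**(b)** If some $C_i=\Sigma$, both sides vanish, so assume otherwise. Write
$$Y=L_iT_i+W_i,$$
where $T_i\sim\mathcal N(0,I)$ is an affine function of $X_i$, and $W_i\sim\mathcal N(0,C_i)$ is independent of $X_i$.

Let $Q$ be feasible and put $R=\mathsf N(Y|Q)$. This matrix depends only on the law of $(Y,Q)$, so it is the same for all $n$ Markov chains. By Theorem 1, $C_i\preceq R\preceq\Sigma$. Hence $R=C_i+L_iS_iL_i^\top$ for a unique $S_i$ with $0\preceq S_i\preceq I$.

If $r_i=\infty$, there is nothing more to check for this $i$. Suppose $r_i<\infty$. In the $i$-th chain, $I(T_i;Q)\le r_i$ and $W_i$ is independent of $(T_i,Q)$. Apply Theorem 1(e), (b) and (d) to the target $(T_i,W_i)$, with $P=[\,L_i\ \ I\,]$. This gives
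$$R\succeq L_i\,\mathsf N(T_i|Q)\,L_i^\top+C_i.$$
Since $L_i$ has full column rank, $S_i\succeq\mathsf N(T_i|Q)$. By Theorem 1(a),
$$\det S_i\ge e^{-2I(T_i;Q)}\ge e^{-2r_i}.$$
As $I(Y;Q)=\ell_\Sigma(R)$, this proves the upper bound.

Conversely, take feasible $R,S_1,\dots,S_n$ and put
$$Q_i=(I-S_i)^{1/2}T_i+S_i^{1/2}Z.$$
Then $\operatorname{Cov}(T_i|Q_i)=S_i$. Hence $\operatorname{Cov}(Y|Q_i)=R$ and $I(X_i;Q_i)=-\frac12\log\det S_i\le r_i$.

By (K1), the one channel $G_R$ is a garbling of every $Q_i$. The chains $Y-X_i-Q_i-G_R$ show that $G_R$ is feasible. The set of feasible matrices is compact and nonempty, and $R\succeq C_1\succ0$ on it, so the maximum is attained. ∎

## 7. Examples and remarks

**The less-noisy feasible set is strictly larger.** Let $Y\sim\mathcal N(0,1)$, $X=Y+Z$ and $k(x)=1.2\cos x$. Define $Q\in\{\pm1\}$ by
$$\mathbb E[Q|Y=y]=\mathbb E[k(X)|Y=y]=1.2\,e^{-1/2}\cos y.$$
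Gaussian convolution is injective on bounded functions, and $|k|>1$ on an open set. So $Q$ is not a garbling of $X$.

On the other hand, $\mathbb E[k(X)^2|Y=y]=0.72(1+e^{-2}\cos2y)<1$. For input laws $\mu,\nu$, the output laws therefore satisfy
$$\chi^2(\mu_Q\|\nu_Q)=\frac{(\mathbb E_\mu k-\mathbb E_\nu k)^2}{1-(\mathbb E_\nu k)^2}\le\frac{(\mathbb E_\mu k-\mathbb E_\nu k)^2}{\operatorname{Var}_\nu k}\le\chi^2(\mu_X\|\nu_X),$$
where $k=k(X)$. The identity $D(p\|q)=\int_0^1\chi^2(p\,\|\,(1-t)p+tq)\,dt/t$ transfers this inequality to relative entropy. Hence $Q\sqsubseteq_{\rm ln}X$.

**Comparison with (K4).** Under the hypothesis of (K4), we have $N_i=C_i$, $N_0\preceq\operatorname{Cov}Y$ and $\ell_{\operatorname{Cov}Y}(N_0)=D$. So Theorem 4(a) implies the upper bound on $I_\cap$ and the lower bound on $I_\cup$ in (K4), and it holds without any hypothesis on the posteriors.

Covariances cannot replace the $N_i$ in this generality. Take $Y\sim\mathcal N(0,1)$ and $X_1=X_2=\mathbf 1\{|Y|>1\}$. Then $\operatorname{Cov}(Y|X_i)=\operatorname{Cov}Y$, yet $I_\cap>0$.

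For non-Gaussian systems I do not claim equality in Theorem 4(a). Its bounds are always at least as strong as $I_\cap\le\min_iI(Y;X_i)$ and $I_\cup\ge\max_iI(Y;X_i)$.

**Sources with varying posterior covariance.** Suppose a finite channel has posteriors $\mathcal N(m(Q),\Sigma_Q)$ with $\Sigma_Q$ random. Then $\mathcal E(S)=\mathbb E[\Sigma_Q:S]$. Finite variance and finite entropy make the logarithms of the eigenvalues of $\Sigma_Q$ integrable. So by (4) and Fubini's theorem, equation (1) becomes
$$\mathbb E\log(R^{-1/2}\Sigma_QR^{-1/2})=0.$$
Thus $\mathsf N(Y|Q)$ is the Karcher mean of the posterior covariances. This makes Theorem 4(a) explicit for sources $X_i=(H_i,\,H_iY+Z_i)$ with a Gaussian target and independent random gains $H_i$, which (K4) does not cover in general.

**Why tolerances matter.** Let $Y\sim\mathcal N(0,I_2)$, $X_1=Y_1+Z_1$ and $X_2=Y_1\cos\theta+Y_2\sin\theta+Z_2$. Then $I_\cap=\frac12\log2$ at $\theta=0$, but $I_\cap=0$ for $0<\theta<\pi$.

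Here $C_1^{-1}C_2$ has determinant $1$ and trace $2+\frac12\sin^2\theta$. Hence $\rho(C_1,C_2)=\operatorname{arsinh}(|\sin\theta|/\sqrt8)$. The tolerant redundancy of Theorem 5(a) is therefore at least $\frac12\log2$ as soon as $\varepsilon_2\ge|\theta|/\sqrt8$.

**An entropy power inequality in the Loewner order.** For independent targets $V,W\in\mathbb R^d$, Theorem 1(d) and (e) give
$$\mathsf N(V+W)\succeq\mathsf N(V)+\mathsf N(W).$$
Minkowski's determinant inequality turns this into the Shannon–Stam inequality. Likewise, the single Gaussian $Y^*$ satisfies $h(Y^*)=h(Y)$ and $h(PY^*)\le h(PY)$ for every surjective $P$. This recovers the known Gaussian saturation of the entropic Brascamp–Lieb inequalities [18] for vectors of finite variance.
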